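\documentclass[10pt]{amsart}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\E}{{\mathrm e}}
\newcommand{\iC}{{\mathrm i}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\w}{\wedge}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Stokes' Theorem and Weingarten Spheres]
      {Stokes' Theorem\\ and a class of\\ Weingarten Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A sphere immersed in Euclidean $3$-space is round if its mean and
Gauss curvatures satisfy $H=f(H^2{-}K)$ with $f$ smooth. A short proof
of this known theorem is given, in which the Codazzi equations and one
application of Stokes' Theorem force a winding number equal to~$-4$ to
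be non-negative.

The proof uses no isothermal coordinates, no theory of elliptic
equations and no index theorem, and it needs no information about the
structure of the umbilic locus.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}\label{sec: intro}

An immersed $2$-sphere in~$\bbE^3$ must be round if its mean
curvature~$H$ is constant (Hopf) or if its Gaussian curvature~$K$ is
constant (Liebmann). The main theorem of Bryant's paper~\cite{Bryant}
includes both statements: it is enough that $H=f(H^2{-}K)$ for some
smooth function~$f$ on an interval~$(-\epsilon,\infty)$, $\epsilon>0$.
Neither embeddedness nor convexity is assumed, and the relation need
not be elliptic away from the umbilics.

Our purpose is to prove this theorem by calculus alone. Suppose that
some point is not umbilic, and remove a small disk about it. On the
disk that remains, a frame field turns the trace-free second
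fundamental form into a complex function~$z$, whose boundary values
wind $-4$ times about the origin. The Codazzi equations and the
Weingarten relation bound the Jacobian of~$z$ below by~$-C|z|^2$. By
Stokes' Theorem, no function with such a bound has negative winding
number.

As Bryant notes, the theorem essentially goes back to Hopf and
Alexandrov (see~\cite{Hopf}). The earlier proofs that we know all use
elliptic \textsc{pde} to control the umbilics. Hartman and
Wintner~\cite{HW} and Chern~\cite{Chern} use unique continuation
results of Carleman's type. Chern's route, which Eschenburg and
Tribuzy~\cite{ET} extended (see the survey~\cite{ASZ}), is perhaps the
most direct. One introduces isothermal coordinates, derives an
inequality $|\bar\partial P|\le C|P|$ for the Hopf differential,
proves that a non-trivial solution of this inequality has only
isolated zeros of positive order, and applies the Poincar\'e--Hopf
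theorem. Bryant replaces the two middle steps by the construction of a
new metric and of a quadratic differential that is holomorphic for it
(see also~\cite{AEG}), but he still needs the Korn--Lichtenstein
theorem and the Poincar\'e--Hopf theorem. The more general theorem of
G\'alvez, Mira and Tassi~\cite{GMT} is likewise proved by isolating
the umbilics. Of all these ingredients, we keep only Chern's
inequality, which in a moving frame is immediate.

Two other works are close to ours in method. Catino, Roncoroni and
Vezzoni~\cite{CRV} integrate a Bochner formula against a truncated
negative power of~$|z|$. For a sphere of constant mean curvature,
among others, they find that the umbilic locus has positive area; to
reach Hopf's theorem from there, one still needs unique continuation.
The principle that a Jacobian bound of the above kind excludes
negative degree appears in the work of Kangasniemi and
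Onninen~\cite{KO}, as one step in their single-point version of
Reshetnyak's theorem. Our Proposition~\ref{prop: stokes} is a smooth,
planar form of that principle, and we prove it directly. What we add
is the observation that this step, applied once to the complement of
a non-umbilic disk, suffices for the whole theorem. No result from the
works cited is used below.

\section{The moving frame and a winding number for spheres in~$\bbE^3$}
\label{sec: frame}

The material of this section is standard, and the notation is mostly
that of~\cite{Bryant}. Let $\xb:S^2\to\bbE^3$ be a smooth immersion.
We orient~$S^2$ and give it the induced metric, with area form~$\d A$.
An \emph{adapted frame field} is an orthonormal triple
$(\eb_1,\eb_2,\eb_3)$ in which $(\eb_1,\eb_2)$ is a positively
oriented tangent frame and $\eb_3$ is the oriented unit normal. It is
determined by~$\eb_1$, so any nowhere vanishing tangent vector field
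yields one by normalization.

The forms $\omega_i=\eb_i\cdot\d\xb$ and
$\omega_{ij}=\eb_i\cdot\d\eb_j$ satisfy
\begin{equation}\label{eq: structure}
\d\omega_i=-\omega_{ij}\w\omega_j,
\qquad\qquad
\d\omega_{ij}=-\omega_{ik}\w\omega_{kj},
\end{equation}
with summation over repeated indices. Here $\omega_3=0$ and
$\omega_{3i}=h_{ij}\,\omega_j$, where $(h_{ij})$ is the symmetric
$2\times2$ matrix of the second fundamental form. It has trace~$2H$
and determinant~$K$. Put
\[
\omega=\omega_1+\iC\,\omega_2,\qquad
\rho=\omega_{21},\qquad
z=\tfrac12(h_{11}-h_{22})-\iC\,h_{12}.
\]
Then $\bar\omega\w\omega=2\iC\,\d A$ and $|z|^2=H^2-K$, and the
umbilics are the zeros of~$z$. The form
$\eta=\omega_{31}-\iC\,\omega_{32}$ equals $z\,\omega+H\,\bar\omega$,
and \eqref{eq: structure} gives $\d\omega=-\iC\rho\w\omega$ and
$\d\eta=\iC\rho\w\eta$. Expanding the last equation yields the Codazzi
equations in the form
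\begin{equation}\label{eq: codazzi}
\d z\w\omega=2\iC z\,\rho\w\omega-\d H\w\bar\omega.
\end{equation}
If a second adapted frame field has
$\eb_1^*=\cos\theta\,\eb_1+\sin\theta\,\eb_2$, then
$\omega^*=\E^{-\iC\theta}\omega$ and $\eta^*=\E^{\iC\theta}\eta$, so
that
\begin{equation}\label{eq: spin}
z^*=\E^{2\iC\theta}z.
\end{equation}

For a smooth, nowhere zero function $z=a+\iC b$ on the boundary of an
oriented closed disk~$D$, we denote the winding number by
\[
\deg z=\frac1{2\pi}\int_{\partial D}\frac{a\,\d b-b\,\d a}{|z|^2}.
\]

\begin{proposition}\label{prop: minusfour}
If $\xb$ is not totally umbilic, then there are a closed disk
$D\subset S^2$ and an adapted frame field on~$D$ for which $z$ has no
zeros on~$\partial D$ and $\deg z=-4$.
\end{proposition}

\begin{proof}
Identify $S^2$ with $\bbC\cup\{\infty\}$ by an orientation-preserving
diffeomorphism~$\zeta$ that sends a non-umbilic point to~$\infty$. (It
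need not be conformal for the induced metric.) After rescaling~$\zeta$,
we may assume that the disk $D^*=\{|\zeta|\ge1\}\cup\{\infty\}$
contains no umbilics. Let $D=\{|\zeta|\le1\}$.

On~$D$, take $\eb_1$ along the vector field that is constantly~$1$ in
the coordinate~$\zeta$. On~$D^*$, take $\eb_1^*$ along the vector
field that is constantly~$1$ in the coordinate~$1/\zeta$. In the
coordinate~$\zeta$, this second field is~$-\zeta^2$. In one positive
circuit of~$\partial D$, the Euclidean angle from $1$ to~$-\zeta^2$
increases by~$4\pi$. So does the angle~$\theta$ measured in the induced
metric: the increase is a multiple of~$2\pi$ that varies continuously
along the line segment joining the two metrics.

By~\eqref{eq: spin}, the winding numbers along $\partial D$ therefore
satisfy $\deg z^*=4+\deg z$. Since $z^*$ has no zeros on the
disk~$D^*$, we have $\deg z^*=0$.
\end{proof}

\section{The Weingarten equation $H=f(H^2{-}K)$}
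\label{sec: weingarten}

The next proposition contains all the analysis that we need. It makes
no assumption about the zero set of~$z$ inside~$D$.

\begin{proposition}\label{prop: stokes}
Let $D$ be an oriented closed disk with a positive area form~$\d A$,
and let $z=a+\iC b:D\to\bbC$ be smooth and nowhere zero
on~$\partial D$. Suppose that
\[
\d a\w\d b\ \ge\ -\varphi\,|z|^2\,\d A
\]
for some integrable function~$\varphi\ge0$. Then $\deg z\ge0$.
\end{proposition}

\begin{proof}
For each $t>0$, the $1$-form $(a\,\d b-b\,\d a)/(|z|^2+t)$ is smooth
on all of~$D$. By Stokes' Theorem,
\[
\int_{\partial D}\frac{a\,\d b-b\,\d a}{|z|^2+t}
=\int_D\frac{2t\,\d a\w\d b}{(|z|^2+t)^2}
\ \ge\ -\int_D\frac{2t\,|z|^2}{(|z|^2+t)^2}\,\varphi\,\d A.
\]
Let $t\to0$. The left side tends to $2\pi\deg z$. The fraction in the
last integral lies between $0$ and~$\frac12$. It equals~$0$ where
$z=0$ and tends to~$0$ where $z\ne0$. The last integral therefore
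tends to~$0$, by dominated convergence.
\end{proof}

\begin{theorem}\label{thm: main}
Let $f$ be smooth on $(-\epsilon,\infty)$ for some $\epsilon>0$. If a
smooth immersion $\xb:S^2\to\bbE^3$ satisfies $H=f(H^2-K)$, then its
image is a round sphere.
\end{theorem}

\begin{proof}
Suppose that $\xb$ is not totally umbilic, and take $D$ and
$z=a+\iC b$ from Proposition~\ref{prop: minusfour}. Write
$\d z=\alpha\,\omega+\beta\,\bar\omega$. The left side
of~\eqref{eq: codazzi} is then $2\iC\beta\,\d A$. For any real
$1$-form~$\xi$, the coefficients of~$\d A$ in $\xi\w\omega$ and
$\xi\w\bar\omega$ have modulus~$|\xi|$. Thus \eqref{eq: codazzi} gives
$|\beta|\le|\rho|\,|z|+\frac12|\d H|$, and so
\begin{equation}\label{eq: jacobian}
\d a\w\d b=\tfrac{\iC}2\,\d z\w\d\bar z
=\bigl(|\alpha|^2-|\beta|^2\bigr)\,\d A
\ \ge\ -\bigl(|\rho|\,|z|+\tfrac12|\d H|\bigr)^2\,\d A.
\end{equation}
The Weingarten relation reads $H=f(a^2+b^2)$, whence
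\begin{equation}\label{eq: dH}
\d H=2f'(|z|^2)\,(a\,\d a+b\,\d b).
\end{equation}
Since $D$ is compact, $|\rho|$ is bounded and $|\d H|\le C|z|$ on~$D$
for some constant~$C$. By~\eqref{eq: jacobian},
Proposition~\ref{prop: stokes} applies with $\varphi$ constant. It
gives $\deg z\ge0$, contradicting $\deg z=-4$.

Hence $\xb$ is totally umbilic, and we finish in the usual way. With
$z\equiv0$, equation~\eqref{eq: codazzi} shows that $H$ is constant.
Also $\d\eb_3=-H\,\d\xb$, so $\eb_3+H\xb$ is a constant vector~$\cb$.
Thus $\xb$ maps into a plane if $H=0$, and into the sphere with
center~$\cb/H$ and radius~$1/|H|$ otherwise. Its image is compact and,
because $\xb$ is an immersion, open in this plane or sphere. So the
plane is excluded, and the image is the entire sphere.
\end{proof}

\begin{corollary}[Hopf, Liebmann]
A sphere immersed in~$\bbE^3$ is round if $H$ is constant, or if $K$
is a positive constant.
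\end{corollary}

\begin{proof}
In the first case, Theorem~\ref{thm: main} applies with a
constant~$f$. In the second, $H^2\ge K>0$, so $H>0$ for a suitable
orientation, and it applies with $f(x)=\sqrt{K+x}$.
\end{proof}

The earlier proofs also show that the umbilics of such a Weingarten
surface, if it is connected and not totally umbilic, are isolated and
of strictly negative index. This finer local statement has uses of its
own, for instance on tori~\cite[Theorem~2]{Bryant}, and we do not
reprove it. The saving here comes from the fact that
Theorem~\ref{thm: main} needs only a weak inequality for one winding
number.

\section{Spheres in spaces of constant curvature}
\label{sec: spaceforms}

Now let $\xb:S^2\to N^3$ be a smooth immersion into a Riemannian
manifold of constant sectional curvature~$R$. Since $S^2$ is simply
connected, it has a global unit normal~$\eb_3$. Define $\omega_{ij}$
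using the Levi-Civita connection of~$N^3$. The second equation
in~\eqref{eq: structure} gains the term $R\,\omega_i\w\omega_j$, which
vanishes when~$i=3$. Consequently \eqref{eq: codazzi},
\eqref{eq: spin}, Proposition~\ref{prop: minusfour} and
\eqref{eq: jacobian} hold as before, while now $|z|^2=H^2-K+R$. The
Weingarten relation served only to bound~$|\d H|$, so the same proof
gives more.

\begin{theorem}\label{thm: spaceforms}
A smooth immersion $\xb:S^2\to N^3$ is totally umbilic if
\begin{equation}\label{eq: CR}
|\d H|\le g\,\sqrt{H^2-K+R}
\end{equation}
for some non-negative $g\in L^2(S^2)$. In particular, it is totally
umbilic if $H=f_p(H^2-K+R)$ near each umbilic~$p$, where $f_p$ is a
$C^1$ function near~$0$ that may depend on~$p$.
\end{theorem}

\begin{proof}
If $\xb$ is not totally umbilic, take $D$ and~$z$ from
Proposition~\ref{prop: minusfour}. By \eqref{eq: jacobian}
and~\eqref{eq: CR}, Proposition~\ref{prop: stokes} applies with
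$\varphi=(|\rho|+\frac12g)^2$, contradicting $\deg z=-4$.

Under the second hypothesis, each point has a neighborhood on which
$|\d H|\le C|z|$ for some~$C$. At an umbilic~$p$ this follows
from~\eqref{eq: dH} with $f_p$ in place of~$f$, and at any other point
it follows from continuity. By compactness, \eqref{eq: CR} holds with
$g$ constant.
\end{proof}

\begin{remark}
For smooth~$f_p$, the second assertion is the conclusion about spheres
in \cite[Theorem~3]{Bryant}. For $g\in L^q$ with $q>2$, the first is
due to Eschenburg and Tribuzy (see \cite[Theorem~1.2]{ASZ}).

The exponent~$2$ cannot be lowered. The ellipsoid of revolution with
profile $(\sin s,\,c\cos s)$, where $0\le s\le\pi$ and $0<c\ne1$, has
principal curvatures $cW^{-1/2}$ and~$cW^{-3/2}$, with
$W=1+(c^2-1)\sin^2s$. Hence $|z|$ is comparable to $\sin^2s$, while
$|\d H|=O(\sin s)$. So \eqref{eq: CR} holds with $g$ a constant
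multiple of $1/\sin s$, which lies in~$L^q$ for every~$q<2$.
\end{remark}

\end{document}
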